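\documentclass{amsart}
\usepackage{amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Optimal growth conditions for $L^p$ regularity]{Optimal growth conditions for the $L^{p}$ regularity of homogeneous elliptic operators on $\R^{N}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a homogeneous elliptic operator of order $m$ on $\R^N$, $N\geq 2$, with constant coefficients, and let $Au\in L^p$. Rabier proved that $\nabla^m u\in L^p$ exactly when the mean of $R^{-m}|u|$ over the ball of radius $R$ tends to $0$. We determine all the increasing subadditive functions $\Phi$ for which the mean of $\Phi(R^{-m}|u|)$ can be used instead. They do not depend on $A$ or $p$; for instance, $(\log\log t)^b$ is admissible if and only if $b>N-1$. For every inadmissible $\Phi$, the entire solutions of $Au=0$ approximate all locally integrable functions for the distance $\int\Phi(|u-v|)$. Derivatives of any order are covered.

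We also extend the criterion to variable coefficients in CMO. It holds as it stands under a Dini condition at infinity, which is optimal, and with an explicit correction otherwise. For variable coefficients, the critical function is $(\log t)^{N-1}$ rather than $(\log\log t)^{N-1}$.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Throughout, $N\geq 2$, $1<p<\infty$, and function spaces are taken over $\R^N$ unless another domain is shown. Consider an operator
\begin{equation}\label{A}
A=\sum_{|\alpha|=m}a_\alpha\partial^\alpha,\qquad m\geq 1,
\end{equation}
whose coefficients are, for now, complex constants such that $A(\xi):=\sum a_\alpha\xi^\alpha\neq0$ on $\R^N\setminus\{0\}$. If $Au\in L^p$, how little need be known about the size of $u$ to conclude that $\nabla^mu\in L^p$?

For $k\geq0$, let $D^{k,p}$ be the space of distributions whose derivatives of order $k$ are in $L^p$. For $k<0$, let it consist of the sums $\sum_{|\alpha|=-k}\partial^\alpha f_\alpha$ with $f_\alpha\in L^p$. The main theorem of Rabier \cite{Ra} states that
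\begin{equation}\label{Rab}
D^{k,p}=\{u\in M_0^{k,1}:Au\in D^{k-m,p}\},\qquad k\geq0,
\end{equation}
where $u\in M_0^{k,1}$ means that $u\in L^1_{loc}$ and that $R^{-k}\fint_{B_R}|u|\to0$ as $R\to\infty$. The $L^1$ mean is the weakest one considered in \cite{Ra}, and the case of variable coefficients is left open there. We shall find the weakest means that can be used, and then treat variable coefficients.

Call \emph{gauge} a continuous, nondecreasing and subadditive function $\Phi:[0,\infty)\to[0,\infty)$ which vanishes at $0$ and nowhere else. Examples are $t^q$ with $0<q\leq1$, $\min\{t,1\}$, and concave functions equal to $(\log t)^b$ or to $(\log\log t)^b$ for large $t$, where $b>0$. Set
\[
M_0^{s,\Phi}:=\Big\{u\in L^1_{loc}:\lim_{R\to\infty}\fint_{B_R}\Phi(R^{-s}|u|)=0\Big\}.
\]
This space always contains $M_0^{s,1}$, which corresponds to $\Phi(t)=t$.

\begin{theorem}\label{thA}
Let $A$ in \eqref{A} be elliptic with constant coefficients, let $k\geq0$ be an integer and let $\Phi$ be a gauge. Then
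\[
D^{k,p}=\{u\in M_0^{k,\Phi}:Au\in D^{k-m,p}\}
\]
if and only if
\begin{equation}\label{LL}
\int^\infty\frac{dt}{t\,\log t\;\Phi(t)^{1/(N-1)}}<\infty.
\end{equation}
More precisely:

(i) If \eqref{LL} holds, $u\in L^1_{loc}$, $Au\in D^{k-m,p}$ and $\liminf_{R\to\infty}\fint_{B_R}\Phi(R^{-k}|u|)=0$, then $u\in D^{k,p}$.

(ii) If \eqref{LL} fails, there is $u\in C^\infty$ such that $Au=0$ and $\int_{\R^N}\Phi(|u|)<\infty$, but $u$ is not even a tempered distribution.
\end{theorem}

For example, if $u\in L^1_{loc}$, $Au\in L^p$ and $(\log^+\log^+|u|)^b\in L^1$ with $b>N-1$, then $\nabla^mu\in L^p$. With $b=N-1$, this is false for every $A$ and every $p$. Part (i) also applies to all the locally integrable functions of the Lorentz spaces $L^{q,\infty}$ with $0<q\leq1$, which \eqref{Rab} does not reach.

Condition \eqref{LL} belongs to the family of Levinson's $\log\log$ theorem. Domar \cite{Do57} proved that the subharmonic minorants of a function $F$ are locally uniformly bounded above if $(\log^+F)^b$ is integrable for some $b>N-1$; see \cite{Do88,BY,Rn} for refinements. The $\log\log$ theorem, for majorants depending on one coordinate, was extended to harmonic functions by Logunov \cite{Lo} and to elliptic equations by Logunov and Papazov \cite{LP}, who coupled Domar's method with propagation of smallness. Our proof of (i) is a combination of the ideas of \cite{Do57} and \cite{LP}. The main novelty in Theorem \ref{thA} is the converse (ii). Beurling \cite{Be} proved the sharpness of Levinson's theorem for holomorphic functions, but examples that are large near a hyperplane cannot detect the exponent $N-1$ when $N>2$. We obtain (ii), for all $A$ and with no further assumption on the gauge, from an approximation theorem of Carleman type (Theorem \ref{dense}).

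Suppose now that $a=(a_\alpha)$ depends on $x$ and that, for some $\lambda>0$,
\begin{equation}\label{H}
a\in L^\infty\cap CMO,\qquad \Big|\sum_{|\alpha|=m}a_\alpha(x)\xi^\alpha\Big|\geq\lambda|\xi|^m\quad\text{for all }x,\xi\in\R^N.
\end{equation}
Here $CMO$ is the closure of $C_0^\infty$ for the $BMO$ seminorm. It contains every continuous function with a limit at infinity, but its members need be neither continuous nor convergent at infinity. Fix any $q_0\in(1,\infty)$ and set
\[
\omega(R):=\Big(\fint_{B_R}|a-a_{B_R}|^{q_0}\Big)^{1/q_0}.
\]
By the John--Nirenberg inequality, $\omega(R)\to0$ as $R\to\infty$.

\begin{theorem}\label{thB}
Assume \eqref{H}. There is $C_0=C_0(A,q_0)>0$ such that the following holds with $W(R):=\exp\big(C_0\int_1^R\omega(t)\,dt/t\big)$. Let $\Phi$ be a gauge such that
\begin{equation}\label{L}
\int^\infty\frac{dt}{t\;\Phi(t)^{1/(N-1)}}<\infty
\end{equation}
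and let $u\in W^{m,p}_{loc}$. Then $u\in D^{m,p}$ if and only if $Au\in L^p$ and
\begin{equation}\label{growth}
\liminf_{R\to\infty}\fint_{B_R}\Phi\big(W(R)R^{-m}|u|\big)=0.
\end{equation}
In particular, if $\int^\infty\omega(t)\,dt/t<\infty$, then
\begin{equation}\label{var}
D^{m,p}=\{u\in W^{m,p}_{loc}\cap M_0^{m,\Phi}:Au\in L^p\}.
\end{equation}
\end{theorem}

Dini conditions on the mean oscillation are familiar in local regularity theory (Li \cite{Li}, Dong and Kim \cite{DK}), and factors such as $W$ occur in the work of Kozlov and Maz'ya \cite{KM} and of Maz'ya and McOwen \cite{MM} on the behavior of solutions near a point. We use a Campanato iteration of the kind found in \cite{Li,DK}, started from infinity. The Dini condition for \eqref{var} is optimal near \emph{every} constant coefficient elliptic operator, even when $\Phi(t)=t$ (Theorem \ref{dini}). Also, \eqref{L} cannot be replaced with \eqref{LL}: the gauge $(\log t)^{N-1}$ already fails for some smooth coefficients that converge at a power rate (Theorem \ref{log}). Thus, for the class of operators in Theorem \ref{thB}, the gauge $(\log t)^b$ is admissible exactly when $b>N-1$. In contrast with Theorem \ref{thA}, we do not prove that \eqref{L} is necessary gauge by gauge.

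Section \ref{spaces} contains the preliminary estimates. Part (i) of Theorem \ref{thA} is proved in Section \ref{regularity}, along with an elementary criterion that covers the orders $k<0$ excluded from \eqref{Rab}. Part (ii) is proved in Section \ref{approximation} and Theorem \ref{thB} in Section \ref{variable}. The two counterexamples occupy Section \ref{counter}.

\textbf{Notation.} $B(x,r)$ is the open ball with center $x$ and radius $r$, and $B_R:=B(0,R)$. The mean of $f$ over $B$ is $\fint_Bf$ or $f_B$, and $\|\cdot\|_{q,B}$ is the norm of $L^q(B)$. We write $|\nabla^ju|^2=\sum_{|\alpha|=j}|\partial^\alpha u|^2$, and $\mathcal P_n$ is the space of complex polynomials of degree at most $n$ ($\{0\}$ if $n<0$). An \emph{entire solution} is a solution of $Ah=0$ on $\R^N$. The positive constants $c$ and $C$ may vary from line to line. The coefficients of $A$ are constant in Sections \ref{spaces} to \ref{approximation}.

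\section{The spaces $M_0^{s,\Phi}$}\label{spaces}

Monotonicity and subadditivity give
\begin{equation}\label{sub}
\Phi(t)\leq(1+t/T)\,\Phi(T),\qquad t\geq0,\ T>0.
\end{equation}
Hence $M_0^{s,\Phi}$ is a vector space. On a set of finite measure, $\int|f_n|\to0$ implies $\int\Phi(|f_n|)\to0$ (take $T$ small), which in turn implies $f_n\to0$ in measure. In particular, $M_0^{s,1}\subset M_0^{s,\Phi}$. We shall use two results from \cite[Sections 3 and 4]{Ra}:
\begin{gather}
D^{k,p}\subset M_0^{s,1}\quad\text{if }k\geq0\text{ and }s>k-\min\{1,N/p\},\label{emb}\\
A(D^{k,p})=D^{k-m,p}\quad\text{for every }k\in\mathbb Z.\label{onto}
\end{gather}
We also need the classical Cauchy estimates for $A$, in scale invariant form. There is $K=K(A)\geq1$ such that every solution of $Ah=0$ in $B(x,r)$ is analytic and satisfies, for $|z|<r/K$,
\begin{equation}\label{cauchy}
h(x+z)=\sum_{l\geq0}h_l(z),\qquad|h_l(z)|\leq K\Big(\frac{K|z|}r\Big)^l\fint_{B(x,r)}|h|,
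\end{equation}
where $h_l$ is a homogeneous polynomial of degree $l$. The next lemma is a known form of propagation of smallness (see \cite{LP}), with a short proof.

\begin{lemma}\label{small}
There is $c>0$ with the following property. If $Ah=0$ and $|h|\leq M$ in $B(x,r)$, if $0<t\leq M$ and if $|B(x,r)\cap\{|h|>t\}|\leq cr^N$, then $|h(x)|\leq3Kt^{1/4}M^{3/4}$.
\end{lemma}

\begin{proof}
Assume $x=0$ and $r=1$. Let $\delta:=1/(16K)$ and $c:=|B_{\delta/2}|$. By integration in polar coordinates, there is a radius $I$ of $B_\delta$ such that $S:=I\cap\{|h|\leq t\}$ has length at least $\delta/2$. By \eqref{cauchy}, the Taylor polynomial $P$ of degree $n$ of $h$ satisfies $|h-P|\leq16^{-n}KM$ on $I$. The Remez inequality $\sup_I|P|\leq(4|I|/|S|)^n\sup_S|P|$ yields
\[
|h(0)|=|P(0)|\leq8^nt+2^{-n}KM.
\]
Choose $n\geq0$ such that $16^n\leq M/t<16^{n+1}$.
\end{proof}

We now put Domar's argument \cite{Do57} in a form that serves for both main theorems.

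\begin{lemma}\label{domar}
Let $t_j>0$ increase to $\infty$, with $\sum_j\Phi(t_j)^{-1/(N-1)}<\infty$, let $c>0$ and let $j_0\geq d\geq1$ be integers. Let $\mathcal H$ be a family of continuous functions on a bounded open set $U$ such that, whenever $h\in\mathcal H$, $j\geq j_0$ and $B(x,r)\subset U$,
\begin{equation}\label{step}
|h(x)|>t_j\ \text{ and }\sup_{B(x,r)}|h|\leq t_{j+1}\ \Longrightarrow\ |B(x,r)\cap\{|h|>t_{j-d}\}|>cr^N.
\end{equation}
If $h_n\in\mathcal H$ and $\int_U\Phi(|h_n|)\to0$, then $h_n\to0$ in $L^1_{loc}(U)$.
\end{lemma}

\begin{proof}
Since $h_n\to0$ in measure, it suffices to show that the functions $h\in\mathcal H$ with $\int_U\Phi(|h|)\leq1$ are locally uniformly bounded. For such an $h$, set
\[
v_j:=|\{t_{j-d}<|h|\leq t_{j+1}\}|,\qquad r_j:=(v_j/c)^{1/N}+2^{-j}.
\]
Then $\sum_jv_j\Phi(t_{j-d})\leq d+1$ and so, by H\"older's inequality,
\[
\sum_{j\geq J}r_j\leq\varepsilon_J:=2^{1-J}+\Big(\frac{d+1}c\Big)^{1/N}\Big(\sum_{j\geq J}\Phi(t_{j-d})^{-1/(N-1)}\Big)^{1-1/N}.
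\]
The numbers $\varepsilon_J$ do not depend on $h$ and tend to $0$. Suppose that $J\geq j_0$ and that $|h(x_J)|>t_J$ at a point $x_J\in U$ with $\operatorname{dist}(x_J,\partial U)>\varepsilon_J$. Inductively, $B(x_j,r_j)$ lies in $U$ and contains a point $x_{j+1}$ with $|h(x_{j+1})|>t_{j+1}$, for otherwise \eqref{step} would give $v_j>cr_j^N$. The points $x_j$ converge in $U$, which contradicts the continuity of $h$. Thus $|h|\leq t_J$ at distance greater than $\varepsilon_J$ from $\partial U$.
\end{proof}

\section{Regularity}\label{regularity}

When $k<0$, the functions in $D^{k,p}$ can be arbitrarily large at infinity \cite[Section 4]{Ra}. Their dilates are nevertheless small as distributions, and this gives a criterion for all $k$.

\begin{theorem}\label{allk}
Let $k\in\mathbb Z$ and $k^+:=\max\{k,0\}$. Let $u\in\mathcal D'$ satisfy $Au\in D^{k-m,p}$. Then $u\in D^{k,p}$ if and only if $R_n^{-k^+}u(R_n\,\cdot)\to0$ in $\mathcal D'(B_1)$ for some sequence $R_n\to\infty$.
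\end{theorem}

\begin{proof}
If $v\in D^{k,p}$, then $R^{-k}v(R\,\cdot)\to0$ in $\mathcal D'(B_1)$ as $R\to\infty$. For $k\geq0$, this follows from \eqref{emb}. For $k<0$ and $v=\sum\partial^\alpha f_\alpha$, it follows from $R^{-k}v(R\,\cdot)=\sum\partial^\alpha[f_\alpha(R\,\cdot)]$ and $\|f_\alpha(R\,\cdot)\|_p\to0$. This proves the necessity.

Conversely, use \eqref{onto} to find $v\in D^{k,p}$ with $Av=Au$, and set $h:=u-v$. The entire solutions $h_n:=R_n^{-k^+}h(R_n\,\cdot)$ tend to $0$ in $\mathcal D'(B_1)$, hence in $C^\infty(B_1)$ \cite[Theorem 4.4.2]{Ho}. Since $\partial^\alpha h_n(0)=R_n^{|\alpha|-k^+}\partial^\alpha h(0)$, we get $\partial^\alpha h(0)=0$ for $|\alpha|\geq k^+$. By analyticity, $h\in\mathcal P_{k^+-1}\subset D^{k,p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA} (i)]
Choose $v\in D^{k,p}$ with $Av=Au$ and set $h:=u-v$. Since $v\in M_0^{k,\Phi}$ by \eqref{emb}, there is a sequence $R_n\to\infty$ such that $h_n:=R_n^{-k}h(R_n\,\cdot)$ satisfies $\int_{B_1}\Phi(|h_n|)\to0$.

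Let $t_j:=\exp((7/6)^j)$. Condition \eqref{LL} amounts to $\sum\Phi(t_j)^{-1/(N-1)}<\infty$. As $\frac14(\frac67)^5+\frac34\cdot\frac76<1$, we have $3Kt_{j-5}^{1/4}t_{j+1}^{3/4}\leq t_j$ for large $j$. By Lemma \ref{small}, the entire solutions satisfy \eqref{step} with $d=5$. Lemma \ref{domar} shows that $h_n\to0$ in $L^1_{loc}(B_1)$, and $h\in D^{k,p}$ by Theorem \ref{allk}.
\end{proof}

Together with \eqref{emb} and \eqref{onto}, this proves the sufficiency of \eqref{LL} in Theorem \ref{thA}.

\begin{remark}
Part (i) carries over, component by component, to the Douglis--Nirenberg systems $\mathbf A$ of \cite[Section 6]{Ra}. The analog of \eqref{onto} is proved there, and each component of a solution of $\mathbf{Ah}=0$ is annihilated by the homogeneous elliptic operator $\det\mathbf A$.
\end{remark}

\section{Approximation by entire solutions}\label{approximation}

Let $E\in L^1_{loc}$ be a fundamental solution of $A$ \cite[Theorem 7.1.20]{Ho}. We shall push the pole of $E$ out of a ball through thin tubes, as in Runge's theorem, while keeping track of the integral of $\Phi$ \emph{inside} the tubes. Roughly, $J$ steps of length $r$ produce values of size $\exp(e^{CJ})$ on a set of measure $Jr^N$. For a general gauge, $r$ may have to drop abruptly from one series of steps to the next. This is why we work with many simple poles, which are integrable, rather than with one pole of high order.

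A \emph{charge} is a finite linear combination $\mu$ of Dirac masses, and $\|\mu\|$ is its total variation. In the first three lemmas, $\rho>0$ is fixed and $C$ depends only on $A$, $E$ and $\rho$.

\begin{lemma}\label{one}
Let $y\in B_{\rho+3}$, $r,\delta\in(0,1]$ and $n\in\mathbb N$. For every charge $\mu$ in $\overline B(y,r)$, there is a charge $\nu$ in $\overline B(y,\delta r)$, with at most $3(n+1)^N$ atoms, such that $\|\nu\|\leq(2/\delta)^n\|\mu\|$ and
\[
|E*(\mu-\nu)|\leq Cr^{-N}2^{-n}\|\mu\|\quad\text{on }B_\rho\setminus B(y,4Kr).
\]
\end{lemma}

\begin{proof}
Chebyshev's inequality for polynomials, used on the lines through $y$, gives
\[
|\langle\mu,P\rangle|\leq(2/\delta)^n\|\mu\|\max_{\overline B(y,\delta r)}|P|,\qquad P\in\mathcal P_n.
\]
By the Hahn--Banach theorem, $\mu|_{\mathcal P_n}$ lies in $(2/\delta)^n\|\mu\|$ times the convex hull of the compact set of functionals $P\mapsto e^{i\theta}P(z)$, $\theta\in\R$, $z\in\overline B(y,\delta r)$. The real dimension of $\mathcal P_n$ is at most $2(n+1)^N$. Carath\'eodory's theorem thus provides a charge $\nu$ with the required support, norm and number of atoms, such that $\mu-\nu$ annihilates $\mathcal P_n$.

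If $x\in B_\rho\setminus B(y,4Kr)$, the function $h:=E(x-\cdot)$ solves $Ah=0$ in $B(y,4Kr)$, and the mean of $|h|$ on that ball is at most $Cr^{-N}$. Expand $h$ about $y$ by \eqref{cauchy}. The terms of degree $l\leq n$ do not contribute to $\langle\mu-\nu,h\rangle$, so that
\[
|\langle\mu-\nu,h\rangle|\leq Cr^{-N}\sum_{l>n}4^{-l}\big(\|\mu\|+\delta^l\|\nu\|\big)\leq Cr^{-N}2^{-n}\|\mu\|.\qedhere
\]
\end{proof}

Set $T_J:=\exp(e^J)$. Paths are polygonal and may intersect themselves.

\begin{lemma}\label{block}
There is $J_0$ with the following property. Let $J\geq J_0$ be an integer and $e^{-J}\leq r\leq1$. Let $\gamma$ be a path in $B_{\rho+3}$ of length $\ell\geq Jr/2$, and let $\mu$ be a charge on $\gamma$ with $\|\mu\|\leq T_J$. Then there are a path $\gamma'$, a charge $\mu'$ on $\gamma'$ and an open set $V$ such that:

(i) $\gamma'$ has the same terminal point as $\gamma$ and length at most $\ell-Jr/4$, and both $\gamma'$ and $V$ lie within distance $4Kr$ of $\gamma$.

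(ii) $\|\mu'\|\leq T_{4J}$ and $|E*(\mu-\mu')|\leq e^{-J}$ on $B_\rho\setminus V$.

(iii) $\int_{B_\rho\cap V}\Phi(|E*(\mu-\mu')|)\leq CJr^N\Phi(T_{4J})$.
\end{lemma}

\begin{proof}
Parametrize $\gamma$ by arc length. For $1\leq i\leq J$, set $y_i:=\gamma(ir/2)$ and $n_i:=6^i\lceil e^J\rceil$. Distribute the atoms of $\mu$ so that $\mu=\pi_1+\dots+\pi_J+\pi$, with $\pi_i$ on $\gamma([(i-1)r/2,ir/2])$ and $\pi$ on $\gamma([Jr/2,\ell])$.

Starting from $\nu_0:=0$, put $\mu_i:=\nu_{i-1}+\pi_i$ and let $\nu_i$ be obtained from $\mu_i$ by Lemma \ref{one} with $y=y_i$ and $n=n_i$. We take $\delta=1/2$ if $i<J$, which ensures that $\mu_{i+1}$ is a charge in $\overline B(y_{i+1},r)$, and $\delta=\delta_*:=\frac16(n_J+1)^{-N}$ if $i=J$. Then $\|\mu_i\|\leq2^{n_i/2}$ for all $i$, because $\|\mu\|\leq2^{n_1/2}$ and, inductively,
\[
\|\mu_{i+1}\|\leq4^{n_i}2^{n_i/2}+2^{n_1/2}\leq2^{3n_i}=2^{n_{i+1}/2}.
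\]
At the last step, $\log\|\nu_J\|\leq Cn_J\log n_J\leq CJ(6e)^J$. Set $\mu':=\nu_J+\pi$. Since $6e<e^3$, we have $\|\mu\|+\|\mu'\|\leq T_{3J}$ for large $J$.

The charge $\nu_J$ has at most $1/(2\delta_*)$ atoms, all in $\overline B(y_J,\delta_*r)$. They can be visited by a path in that ball which has length at most $r$ and ends at $y_J$. Let $\gamma'$ be this path followed by $\gamma|_{[Jr/2,\ell]}$, and let $V:=\bigcup_iB(y_i,4Kr)$. Then (i) holds if $J\geq4$. Since $\mu-\mu'=\sum_i(\mu_i-\nu_i)$, on $B_\rho\setminus V$ we have
\[
|E*(\mu-\mu')|\leq Cr^{-N}\sum_i2^{-n_i/2}\leq CJe^{NJ}/T_J\leq e^{-J}
\]
for large $J$. This proves (ii). Finally, by \eqref{sub} and $E\in L^1_{loc}$, the integral in (iii) is at most $(|V|+CT_{3J}/T_{4J})\Phi(T_{4J})$. Here $|V|\leq CJr^N$, and $T_{3J}/T_{4J}\leq e^{-NJ}\leq r^N$ for large $J$.
\end{proof}

\begin{lemma}\label{ball}
Suppose that \eqref{LL} fails and let $0\leq\sigma<\rho$ (with $B_0=\emptyset$). Set
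\[
[f]:=\|f\|_{\infty,B_\sigma}+\int_{B_\rho}\Phi(|f|).
\]
If $f\in L^1(B_\rho)$ vanishes on $B_\sigma$, there are entire solutions $h$ with $[h-f]$ arbitrarily small.
\end{lemma}

\begin{proof}
The closure $\mathcal X$ of the entire solutions for the distance $[f-g]$ is a vector space. A solution of $Ah=0$ in a ball is a locally uniform limit of entire solutions \cite[Theorem 4.4.5]{Ho}. Hence $E(\cdot-y)\in\mathcal X$ if $|y|>\rho$. We claim that this remains true if $\sigma<|y|\leq\rho$.

Set $J_i:=4^i$ and $b_i:=\Phi(T_{4J_i})^{-1/(N-1)}$. The substitution $t=\exp(e^s)$ in \eqref{LL} and the monotonicity of $\Phi$ show that $\sum J_ib_i=\infty$. Given $\eta>0$, let
\[
r_i:=\min\{\eta b_i,1/J_i\},\qquad I:=\{i\geq i_0:r_i\geq e^{-J_i}\},
\]
where $i_0$ is large. Then $\sum_iJ_ir_i=\infty$ and, as $\sum_iJ_ie^{-J_i}<\infty$, also $\sum_{i\in I}J_ir_i=\infty$.

Begin with the Dirac mass at $y$ and with the radial segment $\gamma_0$ from $y$ to $\partial B_{\rho+2}$. Apply Lemma \ref{block} repeatedly with $(J,r)=(J_i,r_i)$, where $i$ runs through $I$ in increasing order, as long as the current path has length at least $1$. This is legitimate. Indeed, $J_ir_i\leq1$, and the bound on the charge is passed on because $4J_i=J_{i+1}$. Moreover, all the paths and all the sets $V$ stay within distance $4K\sum_{i\geq i_0}4^{-i}$ of $\gamma_0$, hence in $B_{\rho+3}\setminus B_\sigma$ if $i_0$ is large.

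Each application shortens the path by at least $J_ir_i/4$. The process therefore stops, and the set $I'$ of indices used satisfies $\sum_{i\in I'}J_ir_i\leq4(\rho+2)$. The final charge $\nu$ is carried by a path of length less than $1$ that ends on $\partial B_{\rho+2}$, so that $E*\nu\in\mathcal X$. With $\epsilon_0:=\sum_{i\geq i_0}e^{-J_i}$, Lemma \ref{block} and the subadditivity of $\Phi$ give
\begin{align*}
[E(\cdot-y)-E*\nu]&\leq\epsilon_0+|B_\rho|\Phi(\epsilon_0)+C\sum_{i\in I'}J_ir_i\,(r_i/b_i)^{N-1}\\
&\leq\epsilon_0+|B_\rho|\Phi(\epsilon_0)+C\eta^{N-1}.
\end{align*}
The claim follows by taking $\eta$ small and $i_0$ large.

If $\varphi\in C_0^\infty(\{\sigma<|x|<\rho\})$, the Riemann sums of $\varphi=\int E(\cdot-y)A\varphi(y)\,dy$ belong to $\mathcal X$. They converge in $L^1(B_\rho)$ and uniformly on $B_\sigma$, whence $\varphi\in\mathcal X$. Since $f$ is an $L^1$ limit of such functions, $f\in\mathcal X$.
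\end{proof}

\begin{theorem}\label{dense}
If \eqref{LL} fails, then for every $f\in L^1_{loc}$ and every $\varepsilon>0$ there is an entire solution $h$ such that $\int_{\R^N}\Phi(|h-f|)<\varepsilon$.
\end{theorem}

\begin{proof}
Set $\Sigma_n:=B_n\setminus B_{n-1}$ and $h_0:=0$. Given $h_{n-1}$, apply Lemma \ref{ball} with $\sigma=n-1$ and $\rho=n$ to $(f-h_{n-1})1_{\Sigma_n}$. We obtain an entire solution $g_n$ such that, with $h_n:=h_{n-1}+g_n$,
\[
\|g_n\|_{\infty,B_{n-1}}+\int_{B_{n-1}}\Phi(|g_n|)+\int_{\Sigma_n}\Phi(|h_n-f|)<2^{-n}\varepsilon.
\]
The series $\sum g_n$ converges locally uniformly to an entire solution $h$. On $\Sigma_n$ we have $\Phi(|h-f|)\leq\Phi(|h_n-f|)+\sum_{l>n}\Phi(|g_l|)$. Integrate over $\Sigma_n$ and sum over $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA} (ii)]
Theorem \ref{dense} with $f=1_{B_1}$ and $\varepsilon=\Phi(1)|B_1|$ gives an entire solution $u\neq0$ with $\int\Phi(|u|)<\infty$. It is not a polynomial, since a nonzero polynomial is bounded away from $0$ on a set of infinite measure. By Fourier transform, the tempered solutions of $Au=0$ are polynomials, so $u$ is not tempered. In particular, $u\in M_0^{k,\Phi}\setminus D^{k,p}$ for every $k\geq0$, which completes the proof of Theorem \ref{thA}.
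\end{proof}

\section{Variable coefficients}\label{variable}

In this section, $A$ satisfies \eqref{H}. The first lemma is proved by the commutator method of Chiarenza, Frasca and Longo \cite{CFL} and of Iwaniec and Sbordone \cite{IS}.

\begin{lemma}\label{fred}
Let $1<p,q<\infty$.

(i) $A:D^{m,p}/\mathcal P_{m-1}\to L^p$ is a Fredholm operator.

(ii) If $u\in D^{m,p}$ and $Au\in L^q$, then $u\in D^{m,q}$. If $u\in W^{m,p}_{loc}$ and $Au\in L^\infty_{loc}$, then $u\in W^{m,q}_{loc}$.

(iii) There are a ball $B_*$ centered at $0$ and a constant $C$ such that
\begin{equation}\label{global}
\|\nabla^mu\|_q\leq C\big(\|Au\|_q+\|\nabla^mu\|_{q,B_*}\big),\qquad u\in D^{m,q},
\end{equation}
and, for every $h\in W^{m,q}_{loc}$ and every ball $B=B(x,r)$,
\begin{equation}\label{local}
\sum_{j\leq m}r^{j-m}\|\nabla^jh\|_{q,B(x,r/2)}\leq C\Big(\|Ah\|_{q,B}+\|\nabla^mh\|_{q,B\cap B_*}+r^{N/q-m}\fint_B|h|\Big).
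\end{equation}
\end{lemma}

\begin{proof}
(i) For $|\alpha|=m$, let $\mathcal R_\alpha$ be the Fourier multiplier with symbol $(i\xi)^\alpha|\xi|^{-m}$. The Riesz potential of order $m$ is an isomorphism $w\mapsto u$ of $L^p$ onto $D^{m,p}/\mathcal P_{m-1}$, characterized by $\partial^\alpha u=\mathcal R_\alpha w$. It transforms $A$ into $S:=\sum a_\alpha\mathcal R_\alpha$. For $|\xi|=1$, expand
\[
\Big(\sum a_\alpha(x)(i\xi)^\alpha\Big)^{-1}=\sum_lc_l(x)Y_l(\xi)
\]
in an orthonormal basis of spherical harmonics ordered by degree, and let $\mathcal Y_l$ be the multiplier with symbol $Y_l(\xi/|\xi|)$. By \eqref{H}, $\|c_l\|_\infty$ decays faster than any power of $l$, whereas each $C^j$ norm of $Y_l$ grows polynomially. By Fourier inversion, $\sum_{l,\alpha}c_la_\alpha\mathcal Y_l\mathcal R_\alpha=I$. The same argument applied to the adjoint gives $\sum_{l,\alpha}\mathcal R_\alpha\mathcal Y_la_\alpha c_l=I$. With $S_1:=\sum c_l\mathcal Y_l$ and $S_2:=\sum\mathcal Y_lc_l$, it follows that
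\[
S_1S=I+\sum_{l,\alpha}c_l[\mathcal Y_l,a_\alpha]\mathcal R_\alpha,\qquad SS_2=I+\sum_{l,\alpha}[a_\alpha,\mathcal R_\alpha\mathcal Y_l]c_l.
\]
By Mikhlin's theorem, all these series converge in the operator norm of $L^p$. The commutator of a $CMO$ function with a smooth multiplier homogeneous of degree $0$ is compact on $L^p$ (Uchiyama \cite{Uc}). Hence $S$ is Fredholm.

(ii) Let $F:=S_1S$ and $X:=L^p\cap L^q$. The operator $F-I$ is compact on $L^p$ and on $L^q$, hence on $X$. Thus $F$ has index $0$ on both $X$ and $L^p$. Since $X$ is dense in $L^p$, the natural map $X/FX\to L^p/FL^p$ is onto, and so
\[
\dim L^p/FL^p\leq\dim X/FX=\dim\ker F|_X\leq\dim\ker F|_{L^p}=\dim L^p/FL^p.
\]
Therefore this map is one-to-one and the two kernels coincide. As a result, $w\in L^p$ and $Fw\in X$ imply $w\in X$. This proves the first statement. The second follows by applying the first to $\chi u$ with $\chi\in C_0^\infty$, finitely many times, together with the Sobolev embedding theorem.

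(iii) If \eqref{global} fails for every ball, there are $u_n$ with $\|\nabla^mu_n\|_q=1$ and $\|Au_n\|_q+\|\nabla^mu_n\|_{q,B_n}\to0$. By (i), a subsequence of $\nabla^mu_n$ converges in $L^q$. Its limit has norm $1$ and vanishes on every ball, which is absurd.

Let $\Gamma$ be the expression in parentheses in \eqref{local} and let $\phi(t):=\|\nabla^mh\|_{q,B(x,tr)}$. For $1/2\leq s<t\leq1$, apply \eqref{global} to $\chi h$, where $\chi$ is a cut-off function between $B(x,sr)$ and $B(x,tr)$. Estimate the derivatives of $h$ of order less than $m$ by the Gagliardo--Nirenberg inequality on $B(x,tr)$. This gives $\phi(s)\leq\frac12\phi(t)+C(t-s)^{-C}\Gamma$, with $C$ independent of $B$. The usual iteration \cite[Lemma 6.1]{Gi} yields $\phi(1/2)\leq C\Gamma$, and \eqref{local} follows by one more interpolation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Since $\omega\to0$, we have $W(R)=O(R^\varepsilon)$ for every $\varepsilon>0$, whatever the value of $C_0$. The necessity thus follows from \eqref{emb}, with a full limit in \eqref{growth}. When $W$ is bounded, it can be dropped from \eqref{growth} by \eqref{sub}. It remains only to prove the sufficiency.

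Fix $q>N$ so large that $1/s:=1/q_0+1/q<1$. By Lemma \ref{fred} (i) and the density of $C_0^\infty$ in $L^p$, we can write $Au=Av+\varphi$ with $v\in D^{m,p}$ and $\varphi\in C_0^\infty$. Then $h:=u-v$ satisfies $Ah=\varphi$ and \eqref{growth}. By Lemma \ref{fred} (ii), $h\in W^{m,q}_{loc}$, so $h$ is continuous, and it suffices to prove that $h\in D^{m,q}$. Enlarge $B_*$ so that it contains the support of $\varphi$; this does not affect the constants in \eqref{global} and \eqref{local}. Set
\[
H:=\nabla^mh,\qquad G(R):=\fint_{B_R}|H|,\qquad\Theta(R):=\fint_{B_R}|H-H_{B_R}|.
\]
Below, $C$ depends only on $A$ and $q_0$, while $C_h$ may also depend on $h$.

\emph{Step 1: $\liminf_{R\to\infty}W(R)G(R)=0$, whatever the value of $C_0$.} Choose $\rho_n\to\infty$ such that $h_n:=W(\rho_n)\rho_n^{-m}h(\rho_n\,\cdot)$ satisfies $\int_{B_1}\Phi(|h_n|)\to0$. If $B(x,r)$ does not meet $B_*$, then \eqref{local} and the Sobolev embedding theorem give $|h(x)|\leq C\fint_{B(x,r)}|h|$. For large $n$, the same inequality holds for $h_n$ on all balls in $U:=B_1\setminus\overline B_{1/8}$. It implies \eqref{step} with $t_j=2^j$, as soon as $C(2^{-d}+2c/|B_1|)\leq1$. By \eqref{L} and Lemma \ref{domar}, $h_n\to0$ in $L^1_{loc}(U)$.

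By covering $\overline B_{1/2}\setminus B_{1/4}$ with finitely many small balls, we infer from \eqref{local} that
\[
\sum_{j\leq m}\rho_n^{j-m}\|\nabla^jh\|_{q,B_{\rho_n/2}\setminus B_{\rho_n/4}}=o\big(\rho_n^{N/q}/W(\rho_n)\big).
\]
Now apply \eqref{global} to $\chi(\cdot/\rho_n)h$, where $\chi\in C_0^\infty(B_{1/2})$ equals $1$ on $B_{1/4}$. We get $\|H\|_{q,B_{\rho_n/4}}\leq C_h+o(\rho_n^{N/q}/W(\rho_n))$. Hence $W(\rho_n)G(\rho_n/4)\to0$, which suffices since $W$ is nondecreasing.

\emph{Step 2: decay of $\Theta$.} Let $R\geq1$. Apply \eqref{local} on $B_R$ to $h-P$, with $P\in\mathcal P_{m-1}$ given by Poincar\'e's inequality. Then
\begin{equation}\label{rh}
R^{-N/q}\|H\|_{q,B_{R/2}}\leq CG(R)+C_hR^{-N/q}.
\end{equation}
Pick $x_R\in B_R$ with $|a(x_R)-a_{B_R}|\leq\omega(R)$, and let $A_R$ be the operator with the constant coefficients $a(x_R)$. By \eqref{H}, the constants in the classical estimates for $A_R$ do not depend on $R$. By H\"older's inequality and \eqref{rh}, the function $f:=1_{B_{R/2}}A_Rh=1_{B_{R/2}}(\varphi+(A_R-A)h)$ satisfies
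\[
e(R):=R^{-N/s}\|f\|_s\leq C\omega(R)G(R)+C_hR^{-N/q}.
\]
Solve $A_Rw=f$ with $\|\nabla^mw\|_s\leq C\|f\|_s$, so that $\fint_{B_R}|\nabla^mw|\leq Ce(R)$. The components of $H-H_{B_R}-\nabla^mw$ are annihilated by $A_R$ in $B_{R/2}$. Their gradients are therefore bounded by $CR^{-1}(\Theta(R)+e(R))$ on $B_{R/4}$. It follows that
\begin{equation}\label{decay}
\Theta(\tau R)\leq C\tau\Theta(R)+C\tau^{-N}e(R),\qquad0<\tau\leq1/4.
\end{equation}
Fix $\tau$ so that the coefficient $C\tau$ in \eqref{decay} is at most $1/2$.

\emph{Step 3: iteration.} Let $R_j:=\tau^{-j}$ and $Z_j:=|H_{B_{R_j}}|+2\tau^{-N}\Theta(R_j)$, so that $G(R_j)\leq Z_j\leq CG(R_j)$. Since $|H_{B_{R_{j-1}}}|\leq|H_{B_{R_j}}|+\tau^{-N}\Theta(R_j)$, inequality \eqref{decay} gives
\[
Z_{j-1}\leq(1+C\omega(R_j))Z_j+C_hR_j^{-N/q}.
\]
As $\omega(R_j)\leq C\omega(t)$ for $R_j\leq t\leq R_{j+1}$, we can choose $C_0=C_0(A,q_0)$ so that the coefficient of $Z_j$ is at most $W_{j+1}/W_j$, where $W_j:=W(R_j)$. Then
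\[
W_jZ_{j-1}\leq W_{j+1}Z_j+C_hW_jR_j^{-N/q}.
\]
Note that $W_{j+1}/W_j\to1$ and that $G(R_j)\leq\tau^{-N}G(R)$ for $R_j\leq R\leq R_{j+1}$. By Step 1, $\liminf_jW_{j+1}Z_j=0$. Summation therefore yields
\[
W_jZ_{j-1}\leq C_h\sum_{l\geq j}W_lR_l^{-N/q}\leq C_hW_jR_j^{-N/q}.
\]
Thus $G(R_j)\leq C_hR_j^{-N/q}$ for all $j$, and $H\in L^q$ by \eqref{rh}.
\end{proof}

\section{Counterexamples with variable coefficients}\label{counter}

As in the counterexamples to unique continuation of Pli\'s \cite{Pl}, we construct the solution first. Let $A_0$ be elliptic with constant coefficients $a^0=(a^0_\alpha)$. If $u\in C^\infty$ and $\nabla^mu$ never vanishes, the smooth coefficients
\begin{equation}\label{recipe}
a_\alpha:=a_\alpha^0-\frac{A_0u\;\overline{\partial^\alpha u}}{|\nabla^mu|^2}\quad\text{satisfy}\quad Au=0,\quad|a-a^0|=\frac{|A_0u|}{|\nabla^mu|}.
\end{equation}

\begin{theorem}\label{dini}
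Let $A_0$ be as above and let $\varpi:[0,\infty)\to(0,1]$ be nonincreasing with limit $0$. The identity $D^{m,p}=\{u\in W^{m,p}_{loc}\cap M_0^{m,1}:Au\in L^p\}$ holds for every uniformly elliptic $A$ with continuous coefficients such that $|a(x)-a^0|\leq\varpi(|x|)$ if and only if $\int_1^\infty\varpi(t)\,dt/t<\infty$.
\end{theorem}

\begin{proof}
Such coefficients satisfy \eqref{H}, and $\omega(t)\leq2\sum_{j\geq0}2^{-jN/q_0}\varpi(2^{-j-1}t)$. Hence
\begin{equation}\label{om}
\int_1^R\omega(t)\frac{dt}t\leq C+C\int_1^R\varpi(t)\frac{dt}t,
\end{equation}
and the sufficiency follows from Theorem \ref{thB}.

Conversely, let $\chi$ be smooth, radial and radially nondecreasing, equal to $0$ on $B_1$ and to $1$ outside $B_2$. Set $L(x):=\sum_{j\geq0}\varpi(2^{j+1})\chi(2^{-j}x)$. Then $|\nabla^lL(x)|\leq C\varpi(|x|)|x|^{-l}$ for $1\leq l\leq m$ and, for large $|x|$,
\[
\int_2^{|x|}\varpi(t)\frac{dt}t\leq L(x)=o(\log|x|).
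\]
Since $N\geq2$, there is a homogeneous polynomial $P\neq0$ of degree $m$ with $A_0P=0$. For $u:=e^{-\delta L}P$ and $0<\delta\leq1$, we have $\nabla^mu=e^{-\delta L}\big(\nabla^mP+O(\delta\varpi(|x|))\big)$. If $\delta$ is small, \eqref{recipe} defines a uniformly elliptic operator with $|a(x)-a^0|\leq\varpi(|x|)$ and $Au=0$. As $|\nabla^mu|=|x|^{-o(1)}$, the function $u$ belongs to no space $D^{m,p}$. On the other hand, $|x|^me^{-\delta L}$ increases with $|x|$ for small $\delta$, so that
\begin{equation}\label{slow}
\sup_{B_R}|u|\leq CR^m\exp\Big(-\delta\int_1^R\varpi(t)\frac{dt}t\Big).
\end{equation}
If the integral diverges, then $u\in M_0^{m,1}$.
\end{proof}

\begin{remark}
If $A_0$ is real, for instance $A_0=\Delta$, then $u$ and $A$ can be taken real. By \eqref{om} and \eqref{slow}, Theorem \ref{thB} is false for this $A$ if $C_0$ is replaced with a small enough positive constant. In that sense, the form of $W$ is optimal.
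\end{remark}

\begin{theorem}\label{log}
Let $\Phi$ be a gauge equal to $(\log t)^{N-1}$ for large $t$. For some $m=m(N)$, there are a uniformly elliptic operator $A$ of order $m$ with smooth coefficients $a(x)=a^0+O(|x|^{-1/16})$ and a smooth function $u\in M_0^{m,\Phi}$ such that $Au=0$ and $u\notin D^{m,p}$ for every $p$.
\end{theorem}

\begin{proof}
Write $x=(x_1,x')$ and $\langle x\rangle:=(1+|x|^2)^{1/2}$. Set
\[
\beta:=\langle x_1\rangle^{-1/4}\cosh x_1\geq1,\qquad s:=\beta^2|x'|^2,\qquad\psi:=\sinh x_1-e^s.
\]
All the derivatives of $\beta$ are $O(\beta)$. We have $|\nabla_{x'}\psi|=2\beta s^{1/2}e^s$ and $\partial_1\psi=\cosh x_1+O(se^s)$. By treating small values of $s$ separately, we obtain
\begin{equation}\label{low}
\beta e^s\leq C|\nabla\psi|,\qquad\cosh x_1\leq C(1+s)|\nabla\psi|.
\end{equation}
Moreover, $|\nabla^j\psi|\leq\cosh x_1+C_je^s\beta^j(1+s)^j$. For $j\geq2$, it follows that
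\begin{equation}\label{psi}
\frac{|\nabla^j\psi|}{|\nabla\psi|^j}\leq C_j\frac{\beta(1+s)^2}{|\nabla\psi|}\leq C_j\frac{(1+s)^{5/2}}{e^{s/2}\langle x_1\rangle^{1/8}}\leq C_j\langle x\rangle^{-1/8}.
\end{equation}
The second inequality uses the geometric mean of the two bounds \eqref{low}, and the third uses $s\geq|x'|^2$.

Let $\tau$ be a large parameter; until it is fixed, the constants do not depend on it. Set
\[
\Psi:=\tau\psi,\qquad\kappa:=|\nabla\Psi|\geq c\tau,\qquad\epsilon:=\tau^{-1/2}\langle x\rangle^{-1/16},\qquad\varrho:=1/(\epsilon\kappa).
\]
By \eqref{psi}, $|\nabla^j\Psi|\leq C_j\epsilon^2\kappa^j$ for $j\geq2$. Hence $|\nabla\varrho|\leq C\tau^{-1/2}$, and also $\varrho\leq C\tau^{-1/2}\langle x\rangle$. For large $\tau$, the functions $\varrho$, $\epsilon$ and $\kappa$ thus vary by a factor of at most $2$ on each ball $B(x,\varrho(x))$. Whitney's construction \cite[Section 1.4]{Ho} gives balls $B^\nu=B(x_\nu,\varrho(x_\nu))$, each meeting fewer than $n=n(N)$ of the others, and a partition of unity $0\leq\chi_\nu\in C_0^\infty(B^\nu)$ with $|\nabla^j\chi_\nu|\leq C_j(\epsilon\kappa)^j$. Assign to each ball a label $l_\nu\in\{1,\dots,n\}$, so that intersecting balls have different labels.

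Let $m:=2n$ and $A_0(\xi):=Q_1(\xi)\cdots Q_n(\xi)$, where $Q_l(\xi):=\xi_1^2+l(\xi_2^2+\dots+\xi_N^2)$. For each $\nu$, write $\nabla\Psi(x_\nu)=v_1e_1+v_2e$ with a unit vector $e\perp e_1$, and set
\[
z_\nu:=l_\nu^{-1/2}v_1-iv_2,\qquad\zeta_\nu:=z_\nu(l_\nu^{1/2}e_1+ie).
\]
Then $\operatorname{Re}\zeta_\nu=\nabla\Psi(x_\nu)$, $|z_\nu|$ is comparable to $\kappa(x_\nu)$, and $Q_l(\zeta_\nu)=(l_\nu-l)z_\nu^2$. Define
\[
u:=e^\Psi\sum_\nu\chi_\nu e^{ix\cdot\operatorname{Im}\zeta_\nu}.
\]
On $B^\nu$ we have $\nabla\Psi+i\operatorname{Im}\zeta_\nu=\zeta_\nu+O(\epsilon\kappa)$. By Leibniz's rule, for every homogeneous polynomial $P$ of degree $m$,
\[
P(\partial)u=e^\Psi\Big(\sum_\nu\chi_\nu e^{ix\cdot\operatorname{Im}\zeta_\nu}P(\zeta_\nu)+O(\epsilon\kappa^m)\Big).
\]
The choice $P=A_0$ gives $|A_0u|\leq C\epsilon\kappa^me^\Psi$. Next, given $x$, pick $\nu$ with $\chi_\nu(x)\geq1/n$ and take $P=\xi_1^2\prod_{l\neq l_\nu}Q_l$. Only the term of index $\nu$ survives in the sum at $x$, and $|P(\zeta_\nu)|\geq|z_\nu|^m$. Therefore $|\nabla^mu|\geq c\kappa^me^\Psi$ for large $\tau$. The coefficients \eqref{recipe} satisfy $|a-a^0|\leq C\epsilon$, and we fix $\tau$ so large that $A$ is uniformly elliptic.

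On the set $\{x_1>0,\ s\leq1\}$, whose cross sections have measure at least $ce^{-(N-1)x_1}$, we have $|\nabla^mu|\geq c\exp(\tau\sinh x_1)$. Thus $u\notin D^{m,p}$. Finally, $|u|\leq e^\Psi$. At a point where $|u|>1$, we must then have $x_1>0$, $|x'|\leq x_1^{1/2}/\beta$ and $\Phi(|u|)\leq C(\cosh x_1)^{N-1}$. Consequently, for $R\geq1$,
\[
\fint_{B_R}\Phi(R^{-m}|u|)\leq\Phi(R^{-m})+CR^{-N}\int_0^R\langle x_1\rangle^{3(N-1)/4}\,dx_1,
\]
and the right-hand side tends to $0$ as $R\to\infty$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BY} G. Bello and D. Yakubovich, \emph{Self-improving estimates of growth of subharmonic and analytic functions}, arXiv:2508.04496.
\bibitem{Be} A. Beurling, \emph{Analytic continuation across a linear boundary}, Acta Math. \textbf{128} (1972), 153--182.
\bibitem{CFL} F. Chiarenza, M. Frasca and P. Longo, \emph{Interior $W^{2,p}$ estimates for nondivergence elliptic equations with discontinuous coefficients}, Ricerche Mat. \textbf{40} (1991), 149--168.
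\bibitem{Do57} Y. Domar, \emph{On the existence of a largest subharmonic minorant of a given function}, Ark. Mat. \textbf{3} (1957), 429--440.
\bibitem{Do88} Y. Domar, \emph{Uniform boundedness in families related to subharmonic functions}, J. London Math. Soc. (2) \textbf{38} (1988), 485--491.
\bibitem{DK} H. Dong and S. Kim, \emph{On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators}, Comm. Partial Differential Equations \textbf{42} (2017), 417--435.
\bibitem{Gi} E. Giusti, \emph{Direct methods in the calculus of variations}, World Scientific, 2003.
\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.
\bibitem{IS} T. Iwaniec and C. Sbordone, \emph{Riesz transforms and elliptic PDEs with VMO coefficients}, J. Anal. Math. \textbf{74} (1998), 183--212.
\bibitem{KM} V. Kozlov and V. Maz'ya, \emph{Asymptotic formula for solutions to the Dirichlet problem for elliptic equations with discontinuous coefficients near the boundary}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{2} (2003), 551--600.
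\bibitem{Li} Y. Y. Li, \emph{On the $C^1$ regularity of solutions to divergence form elliptic systems with Dini-continuous coefficients}, arXiv:1605.00535.
\bibitem{Lo} A. Logunov, \emph{On the higher dimensional harmonic analog of the Levinson $\log\log$ theorem}, C. R. Math. Acad. Sci. Paris \textbf{352} (2014), 889--893.
\bibitem{LP} A. Logunov and H. Papazov, \emph{An elliptic adaptation of ideas of Carleman and Domar from complex analysis related to Levinson's $\log\log$ theorem}, arXiv:2012.07169.
\bibitem{MM} V. Maz'ya and R. McOwen, \emph{Gradient estimate for solutions of second-order elliptic equations}, arXiv:2111.11479.
\bibitem{Pl} A. Pli\'s, \emph{A smooth linear elliptic differential equation without any solution in a sphere}, Comm. Pure Appl. Math. \textbf{14} (1961), 599--617.
\bibitem{Ra} P. J. Rabier, \emph{$L^p$ regularity of homogeneous elliptic differential operators with constant coefficients on $\R^N$}, arXiv:1507.01621.
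\bibitem{Rn} T. Ransford, \emph{A functional inequality related to Domar's uniform boundedness theorem}, arXiv:2607.08718.
\bibitem{Uc} A. Uchiyama, \emph{On the compactness of operators of Hankel type}, T\^ohoku Math. J. \textbf{30} (1978), 163--171.
\end{thebibliography}
\end{document}
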